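\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\Sm}{\mathfrak{S}_m}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ACF}{\textbf{ACF}}
\newcommand{\SCF}{\textbf{SCF}}
\newcommand{\DCF}{\textbf{DCF}}
\newcommand{\Graphs}{\textbf{Graphs}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\set}[2]{\{#1 : #2\}}

\begin{document}

\title[PAC Fields and Borel Completeness]{Pseudo-Algebraically Closed Fields\\ and Borel Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
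The countable algebraically closed fields of a given characteristic are classified by their transcendence degrees. We show that every other complete theory of pseudo-algebraically closed fields is Borel complete. This covers every theory of pseudofinite fields and every theory of imperfect separably closed fields. The proof carries over to pure fields the Hrushovski--Sokolovi\'c coding of graphs in differentially closed fields, in the non-functorial form studied by Miller. Our reductions are computable for separably closed fields, and computable on a cone in general.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The theory $\ACF_p$ of algebraically closed fields has two close relatives that are almost as well behaved at the first-order level. The theory $\SCF_{p,e}$ of separably closed fields of characteristic $p>0$ and degree of imperfection $e$, where $1\leq e\leq\omega$, is complete and stable. The theory of pseudofinite fields is decidable, and its completions are supersimple. All of these fields are \emph{pseudo-algebraically closed} (PAC), meaning that every absolutely irreducible variety over the field has a rational point. A countable model of $\ACF_p$ is determined by one number. In this article we ask how hard it is to classify the countable models of the other theories.

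The standard measure is due to Friedman and Stanley \cite{FS89}. Let $\Graphs$ be the class of symmetric irreflexive graphs with domain $\omega$.

\begin{defn}
A \emph{reduction} to a theory $T$ is a map $\DD$ from $\Graphs$ to the models of $T$ with domain $\omega$ such that
$$G\cong G'\iff\DD(G)\cong\DD(G').$$
The theory is \emph{Borel complete} if it has a Borel reduction. For $S\subseteq\omega$, a reduction is \emph{$S$-computable} if a single Turing functional computes the atomic diagram of $\DD(G)$ from $S$ and the atomic diagram of $G$. Such a reduction is continuous, and so Borel.
\end{defn}

The class of all fields of a fixed characteristic is Borel complete \cite{FS89}, and it is universal in stronger, effective senses \cite{MPSS18}. Those constructions leave open the problem of which \emph{complete} theories of fields are Borel complete. Rast and Sahota \cite{RS17} showed that the theory of real closed fields is. For an arbitrary infinite field that is not algebraically closed, the best lower bound known to us comes from two theorems. Wagner \cite{W98} proved that its theory has uncountably many types, and Marker \cite{M07} proved that equality of countable sets of reals then reduces to isomorphism of its models. That relation is Borel, and so lies far below graph isomorphism.

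Two other results come close to our setting. Graphs can be interpreted in suitable PAC fields through their absolute Galois groups \cite{CDM81}, but this gives nothing for pseudofinite or separably closed fields, whose Galois groups are $\widehat{\mathbb Z}$ and $1$. Separably closed fields have the dimensional order property \cite{CCSSW87}, but the theorem of Laskowski and Shelah \cite{LS15}, which derives Borel completeness from a form of that property, requires $\omega$-stability. We solve the problem for all PAC fields.

\begin{thm}
\label{thm:main}
A complete theory of PAC fields is Borel complete if and only if its models are not algebraically closed.
\end{thm}

One direction is immediate, since $\ACF_p$ has only countably many countable models. The other follows from a more precise statement.

\begin{thm}
\label{thm:precise}
\mbox{}
\begin{enumerate}
\item For every prime $p$ and every $e$ with $1\leq e\leq\omega$, there is a computable reduction to $\SCF_{p,e}$.
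\item Let $K_0$ be a countable PAC field that is not separably closed. For some $S\subseteq\omega$ there is an $S$-computable reduction $\DD$ to the theory of $K_0$. Moreover, each $\DD(G)$ is an elementary extension of a copy of $K_0$, and the restriction map $\Gal(\DD(G))\to\Gal(K_0)$ is an isomorphism.
\end{enumerate}
\end{thm}

Our plan comes from the theory $\DCF_0$ of differentially closed fields. Hrushovski and Sokolovi\'c \cite{HS} represented the nodes of a graph by independent elements, recorded each edge by adjoining a transcendental point of a special kind, and showed that the differential closure contains no unintended special points. Marker and Miller \cite{MM17} made this effective. Miller \cite{Mi23} then showed that the graph is best read back using a predicate for algebraic dependence, and that the resulting reduction does its work relative to an oracle, even though it is not a functor. We keep all of these features.

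Two parts of that argument are unavailable in a pure field, and replacing them is the new content here. First, there are no Manin kernels, whose orthogonality is what excludes unintended points in $\DCF_0$. We instead call an element special when it satisfies an infinite sequence of conditions, the $n$-th of which is singular along its own finite set of algebraic numbers. An unintended special element must then share infinitely many singularities with an intended one, and this makes the two algebraically dependent over the prime field. The singularities are poles in Section \ref{sec:SCF} and branch points in Section \ref{sec:PAC}.

Second, a field has no canonical PAC closure. We obtain a field that depends only on the isomorphism type of the graph by taking a Fra\"iss\'e limit in which amalgamation creates no new special elements. A similar device was used for abelian groups by Laskowski and Ulrich \cite{LU22}.

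We do not settle the problem for fields that are not PAC; see Section \ref{sec:questions}.

\section{Background}
\label{sec:background}

Throughout, $\F$ is the prime field. We write $K^s$ and $\Kbar$ for the separable and algebraic closures of $K$, and $\Gal(K)$ for its absolute Galois group. ``Almost all'' means ``all but finitely many.''

\subsection{Useful facts}

An extension $L/K$ is \emph{regular} if $L$ and $\Kbar$ are linearly disjoint over $K$. Equivalently, $L/K$ is separable and $\Gal(L)\to\Gal(K)$ is onto. Separability means that a $p$-basis of $K$ remains $p$-independent in $L$. The completeness of $\SCF_{p,e}$ is a theorem of Ershov \cite{E67}. We also need the following standard results, all of which are in \cite{FJ08}.

\begin{thm}[{\cite[\S\S 11.2, 11.6, 20.3]{FJ08}}]
\label{thm:facts}
Let $K$ be a PAC field.
\begin{enumerate}
\item Every algebraic extension of $K$ is PAC.
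\item $\Gal(K)$ is projective. In particular, every continuous epimorphism from a profinite group onto $\Gal(K)$ has a continuous homomorphic section.
\item If $L/K$ is separable, $L$ is PAC and has the same degree of imperfection as $K$, and $\Gal(L)\to\Gal(K)$ is bijective, then $K\preceq L$.
\end{enumerate}
\end{thm}

\subsection{Reading a graph from algebraic dependence}

Let $\Graphs^*$ consist of the graphs in $\Graphs$ that have no isolated vertex and in which distinct vertices have distinct sets of neighbors. Attaching a new leaf to each vertex maps $\Graphs$ computably into $\Graphs^*$. This map preserves and reflects isomorphism: to undo it, delete one vertex from each two-vertex component and all leaves from the other components. So it suffices to define our reductions on $\Graphs^*$.

\emph{Multigraphs} will be countable and loopless, with parallel edges allowed. A multigraph $H$ is a \emph{blow-up} of $G$ if there is a map from the nodes of $H$ onto the vertices of $G$ such that two nodes are joined by at least three edges when their images are adjacent, and by none otherwise.

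\begin{defn}
A \emph{placement} of a multigraph $H$ in a field $K$ consists of elements $a_v\in K$ for the nodes $v$ and $w_\epsilon\in K$ for the edges $\epsilon$, all algebraically independent over $\F$. We call them the \emph{variables} of $H$, and set
$$Y_H=\set{a_v}{v\text{ a node}}\cup\set{w_\epsilon,\ w_\epsilon+a_v}{v\text{ an endpoint of }\epsilon}.$$
A set $P\subseteq K\setminus\Fbar$ \emph{displays} $H$, under this placement, if
$$Y_H\subseteq P\subseteq\bigcup_{y\in Y_H}\overline{\F(y)}.$$
\end{defn}

\begin{lemma}
\label{lemma:read}
Let $P\subseteq K$ and $P'\subseteq K'$ display blow-ups of graphs $G$ and $G'$ from $\Graphs^*$. If a field isomorphism $K\to K'$ maps $P$ onto $P'$, then $G\cong G'$.
\end{lemma}
\begin{proof}
Let $H$ be the blow-up displayed by $P$. Call a class of elements of $P$ under algebraic dependence over $\F$ a \emph{point}, and call three distinct points a \emph{line} if they are algebraically dependent. The elements of $Y_H$ are $\F$-linear forms in the variables, so for them algebraic and linear dependence agree. Hence each point contains exactly one element of $Y_H$.

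If $w_\epsilon$ occurs in a linearly dependent triple from $Y_H$, then it occurs in at least two of the three members. It follows that the lines are exactly the triples $\{a_v,w_\epsilon,w_\epsilon+a_v\}$ with $v$ an endpoint of $\epsilon$. Thus each $a_v$ lies on at least three lines, each $w_\epsilon$ on exactly two, and every other point on exactly one.

This identifies the nodes of $H$. Two nodes are adjacent just when they lie on the two lines through some $w_\epsilon$. Identifying nodes with the same neighbors now yields $G$. Every step used only the field structure and the set $P$.
\end{proof}

In each of the next two sections we define an isomorphism-invariant subset $P(K)$ of every model $K$. We then build $\DD(G)$, depending up to isomorphism only on the isomorphism type of $G$, so that $P(\DD(G))$ displays a blow-up of $G$. By Lemma \ref{lemma:read}, such a map $\DD$ is a reduction.

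\section{The Reduction for Separably Closed Fields}
\label{sec:SCF}

Fix $p$ and $e$, and let $g_0,g_1,\ldots$ effectively list the monic irreducible polynomials in $\F_p[X]$, without repetition.

\begin{defn}
For $K\models\SCF_{p,e}$, let $P(K)$ be the set of those $a\in\bigcap_nK^{p^n}$, transcendental over $\F_p$, for which there exist $u\in K\setminus K^p$ and $z_0,z_1,\ldots\in K$ with
\begin{equation}
\label{eq:z}
z_n=z_{n+1}^p+\frac{u}{g_n(a)}\qquad\text{for all }n.
\end{equation}
\end{defn}

Let $k$ be a countable algebraically closed field of characteristic $p$, and let $Y\subseteq k\setminus\overline{\F_p}$. We adjoin a solution of \eqref{eq:z} for each element of $Y$. Take independent indeterminates $t_j$ (for $j<e$) and $z_{y,0}$ (for $y\in Y$) over $k$. Recursively, let $z_{y,n+1}$ be the $p$-th root of $z_{y,n}-t_0/g_n(y)$. Each field
$$E_n=k(t_j,\ z_{y,n}:j<e,\ y\in Y)$$
is purely transcendental over $k$ on the generators shown, and $E_n\subseteq E_{n+1}$. Set $E=\bigcup_nE_n$ and $K_Y=E^s$.

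The $t_j$ are $p$-independent in every $E_n$, and hence in $E$. Since $k$ is perfect and $z_{y,n}\in E^p(t_0)$, they form a $p$-basis of $E$, and therefore of $K_Y$. So $K_Y\models\SCF_{p,e}$.

\begin{prop}
\label{prop:SCF}
$Y\subseteq P(K_Y)\subseteq\bigcup_{y\in Y}\overline{\F_p(y)}$.
\end{prop}

The first inclusion holds with $u=t_0$. The second rests on a version of Eisenstein's theorem on the denominators of an algebraic power series. Write $K=K_Y$. Call a subring of $K$ \emph{small} if it is generated by finitely many elements together with $\set{1/g_l(y)}{l\in\omega,\ y\in Y_0}$, for some finite $Y_0\subseteq Y$. Any finitely many small rings lie in a single small ring.

\begin{lemma}
\label{lemma:Taylor}
For each $u\in K\setminus K^p$ there is a ring homomorphism $\tau:K\to K[[s]]$ such that:
\begin{enumerate}
\item $\tau(x)\equiv x\pmod s$ for all $x\in K$;
\item the coefficient of $s$ in $\tau(u)$ is nonzero; and
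\item for each $x\in K$, all coefficients of $\tau(x)$ lie in one small ring.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j<e$, let $\tau_j$ fix $k$, and using the Kronecker $\delta$ set
$$\tau_j(t_i)=t_i+\delta_{ij}s,\qquad
\tau_j(z_{y,n})=z_{y,n}+\delta_{0j}\sum_{l\geq0}\Big(\frac{s}{g_{n+l}(y)}\Big)^{p^l}.$$
These assignments are congruent to the identity modulo $s$, so they define a homomorphism on each field $E_n$. They respect the relations $z_{y,n}=z_{y,n+1}^p+t_0/g_n(y)$, so they define one on $E$. By Hensel's Lemma it extends uniquely to a homomorphism on $K=E^s$ satisfying (1).

The coefficient of $s$ in $\tau_j$ is a derivation $\partial_j$ of $K$ with $\partial_jt_i=\delta_{ij}$. As the $t_i$ form a $p$-basis, the common kernel of these derivations is $K^p$. So (2) holds for $\tau=\tau_j$, for some $j$.

Property (3) holds for the elements of $k$ and for all $t_i$ and $z_{y,n}$. It is preserved by sums and products. It is preserved by inverses, since we may add $1/x$ to the ring. So it holds on $E$. Finally, let $x\in K$ be a simple root of $h\in E[Z]$. Hensel's recursion computes the coefficients of $\tau(x)$ as polynomials in $x$, in $1/h'(x)$, and in the coefficients of the series $\tau(c)$ for the coefficients $c$ of $h$. So (3) holds for $x$.
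\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:SCF}]
Let $a\in P(K)$, with witnesses $u$ and $z_0,z_1,\ldots$, and take $\tau$ for this $u$. The series $\tau(a)$ is a $p^n$-th power for every $n$, so it is constant, and $\tau(a)=a$. Put $\sigma=\tau(u)-u$ and $\zeta_n=\tau(z_n)-z_n$. These all lie in $sK[[s]]$, and \eqref{eq:z} gives $\zeta_n=\zeta_{n+1}^p+\sigma/g_n(a)$. Therefore
$$\zeta_0=\sum_{n\geq0}g_n(a)^{-p^n}\sigma^{p^n}.$$
Choose a small ring $R$ containing $a$, all coefficients of $\sigma$ and $\zeta_0$, and the inverse of the linear coefficient of $\sigma$. Every element of $R[[s]]$ is then a power series in $\sigma$ with coefficients in $R$. The expansion of $\zeta_0$ in powers of $\sigma$ is unique, so \emph{every $g_n(a)$ is a unit of $R$.}

After enlarging $R$ we may write
$$R=R_0[1/g_l(y):l\in\omega,\ y\in Y_0],$$
where $Y_0\subseteq Y$ is finite and $R_0$ is a finitely generated domain containing $a$ and $Y_0$. Suppose that $a$ is transcendental over $\F_p(y)$ for every $y\in Y_0$. By generic flatness, after inverting one further element we may assume that $R_0$ is flat over each polynomial ring $\F_p[a,y]$ with $y\in Y_0$.

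By Chevalley's theorem, the image of $\operatorname{Spec}R_0$ in $\operatorname{Spec}\F_p[a]$ is cofinite. So there is an $n$ with $R_0/(g_n(a))\neq0$. Each $g_l(y)$ is a non-zero-divisor in $\F_p[a,y]/(g_n(a))$, and by flatness it remains one in $R_0/(g_n(a))$. Hence the localization $R/(g_n(a))$ is nonzero. This contradicts the fact that $g_n(a)$ is a unit of $R$. So $a$ is algebraic over some $\F_p(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}(1)]
Given $G\in\Graphs^*$, form the blow-up $H$ by tripling every edge. Let $k$ be the algebraic closure of the rational function field over $\F_p$ in the variables of $H$, and let $\DD(G)=K_{Y_H}$. By Proposition \ref{prop:SCF}, $P(\DD(G))$ displays $H$. An isomorphism of graphs extends successively to the multigraphs, the fields $k$, the fields $E$, and their separable closures. So $\DD$ is a reduction.

Rabin's theorem \cite{R60} gives, uniformly in any field, a presentation of its algebraic closure together with an embedding. Hence $k$, $E$ and $\overline E$ can be presented uniformly from $G$. Within $\overline E$, the field $E^s$ is the set of simple roots of polynomials over $E$. It can therefore be enumerated from $G$, which yields a presentation of $\DD(G)$.
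\end{proof}

\section{The Reduction for the Remaining PAC Fields}
\label{sec:PAC}

Now fix a countable PAC field $K_0$ with $\Gal(K_0)\neq1$. Two copies of the regular representation of a nontrivial finite quotient give a continuous homomorphism
$$\rho:\Gal(K_0)\to\Sm\qquad(m\geq4)$$
into a symmetric group, whose image has no common fixed point. We will use the facts that $\Sm$ is nonabelian and that its nontrivial normal subgroups are transitive.

\begin{defn}
An extension $K$ of $K_0$ is \emph{admissible} if it is countable, PAC and regular over $K_0$, the map $\Gal(K)\to\Gal(K_0)$ is bijective, and (in positive characteristic) a $p$-basis of $K_0$ is a $p$-basis of $K$.
\end{defn}

By Theorem \ref{thm:facts}(3), every inclusion between admissible fields is elementary, and hence regular.

\subsection{A sequence of covers}

Let $\Omega$ be algebraically closed. The \emph{branch set} of a finite separable extension of $\Omega(X)$ is the finite set of points of $\mathbb P^1(\Omega)$ at which it ramifies. By the Riemann--Hurwitz formula, only the trivial extension has empty branch set. Consequently, Galois extensions with pairwise disjoint branch sets are linearly disjoint.

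\begin{lemma}
\label{lemma:covers}
There are monic separable polynomials $f_n(Z,X)\in\F(X)[Z]$ of degree $m$, for $n\in\omega$, whose splitting fields over $\Fbar(X)$ have Galois group $\Sm$ and have pairwise disjoint branch sets $B_n$, none containing $\infty$.
\end{lemma}
\begin{proof}
Given $f_0,\ldots,f_{n-1}$, let $\Sigma$ consist of $\infty$ and the places of $\F(X)$ below $B_0\cup\dots\cup B_{n-1}$. Choose three further places $\mathfrak q_j$, for $j\in\{2,m-1,m\}$. By weak approximation there is a monic $f_n$ of degree $m$, integral at all these places, such that:
\begin{itemize}
\item $f_n$ has separable reduction at each place in $\Sigma$; and
\item at $\mathfrak q_j$, its constant term has valuation $1$, and its reduction is $Z^jr_j(Z)$ with $r_j$ separable and $r_j(0)\neq0$.
\end{itemize}
The first condition makes $f_n$ separable and unramified over $\Sigma$. Over the completion of $\Fbar(X)$ at a point above $\mathfrak q_j$, Hensel's Lemma factors $f_n$ into an Eisenstein polynomial of degree $j$ and linear factors. So the Galois group over $\Fbar(X)$ has a subgroup that is transitive on $j$ roots and fixes the others. The group is therefore $2$-transitive and contains a transposition, so it is $\Sm$.
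\end{proof}

The Galois groups and the branch sets do not change when $\Fbar$ is replaced by a larger algebraically closed field $\Omega$. Thus $f_n$ splits over the completion of $\Omega(X)$ at $\beta$ if and only if $\beta\notin B_n$.

\begin{lemma}
\label{lemma:full}
Let $F$ be finitely generated over an algebraically closed field $\Omega$, and let $x\in F\setminus\Omega$. For almost all $n$, the Galois group of $f_n(Z,x)$ over $F$ is $\Sm$.
\end{lemma}
\begin{proof}
The elements of $F$ that are separable algebraic over $\Omega(x)$ form a finite extension $F'$ of $\Omega(x)$. For almost all $n$, the set $B_n$ misses the branch set of $F'$. The splitting field of $f_n(Z,x)$ over $\Omega(x)$ then meets $F'$, and hence $F$, only in $\Omega(x)$.
\end{proof}

The \emph{pattern} of an element $x\in K\setminus\Fbar$ is the set of those $n$ for which $f_n(Z,x)$ has a root in $K$. Only countably many patterns occur in $K_0$. Fix a coinfinite set $\eta\subseteq\omega$ that is not among them.

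\begin{defn}
For $K\equiv K_0$, let $P(K)$ be the set of all $x\in K\setminus\Fbar$ with pattern $\eta$.
\end{defn}

Then $P(K_0)=\emptyset$. Also $P(K')\cap\Kbar=P(K)$ whenever $K\preceq K'$.

\subsection{Closing off without new special elements}

The next lemma takes the place of the differential closure.

\begin{lemma}
\label{lemma:closure}
Let $F_0$ be a countable regular extension of $K_0$, and let $A$ be a nonempty union of algebraically closed subfields of $\overline{F_0}$. Assume:
\begin{quote}
$(\dagger)$ whenever $F$ is finitely generated over $F_0$ and $x\in F\setminus A$, the polynomial $f_n(Z,x)$ is irreducible over $F\overline{K_0}$ for almost all $n$.
\end{quote}
Then $F_0$ lies in an admissible field $M$ with $P(M)\subseteq A$.
\end{lemma}
\begin{proof}
Work in a countable algebraically closed field $\Lambda$ of infinite transcendence degree over $F_0$. We build a chain $F_0\subseteq F_1\subseteq\cdots$ of subfields of $\Lambda$, each finitely generated over $F_0$ and regular over $K_0$. At stage $j$ we attend to one of the following countably many tasks, and each task is attended to infinitely often.
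\begin{enumerate}
\item[(a)] Given an absolutely irreducible variety over $\Lambda$: if it is defined over $F_j$, adjoin a generic point of it over $F_j$.
\item[(b)] Given $z\in\Lambda$: if $z\in F_j^s$ and $F_j(z)$ is regular over $K_0$, adjoin $z$.
\item[(c)] Given $x\in\Lambda$: if $x\in F_j\setminus A$, use $(\dagger)$ to choose $n\notin\eta$ with $f_n(Z,x)$ irreducible over $F_j\overline{K_0}$, and adjoin a root of it.
\end{enumerate}
Each step preserves regularity over $K_0$. Let $M_0$ be the union of the chain. By (a), $M_0$ is PAC. By (b), no proper separable algebraic extension of $M_0$ is regular over $K_0$.

The epimorphism $\Gal(M_0)\to\Gal(K_0)$ has a section, by Theorem \ref{thm:facts}(2). The fixed field in $M_0^s$ of the image of this section is regular over $K_0$, so it equals $M_0$. Thus the epimorphism is bijective. In characteristic $0$ we take $M=M_0$, and (c) gives $P(M)\subseteq A$.

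In characteristic $p$, extend a $p$-basis $b$ of $K_0$ to a $p$-basis $b\sqcup d$ of $M_0$. Let $M$ be obtained by adjoining all $p$-power roots of the elements of $d$. Then $b$ is a $p$-basis of $M$. As $M/M_0$ is purely inseparable, $M$ is PAC and has the same Galois group as $M_0$. So $M$ is admissible.

Given $x\in M\setminus A$, choose a power $q$ of $p$ with $x^q\in M_0$. Then $x^q\notin A$, so for some $n\notin\eta$ the polynomial $f_n(Z,x^q)$ has a root $r\in M_0$. Since $f_n$ is defined over $\F_p$, the element $r^{1/q}$ is a root of $f_n(Z,x)$. It is both separable and purely inseparable over $M$, so it lies in $M$. Hence $x\notin P(M)$.
\end{proof}

We apply this twice, first to add special elements and then to amalgamate.

\begin{prop}
\label{prop:extend}
Let $K$ be admissible and let $w$ be transcendental over $K$. Let $C\subseteq K$ be finite and nonempty, with $c-c'\notin\Fbar$ for distinct $c,c'\in C$. Then $K(w)$ lies in an admissible field $K'$ with
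$$w+C\ \subseteq\ P(K')\ \subseteq\ P(K)\cup\bigcup_{c\in C}\overline{\F(w+c)}.$$
\end{prop}
\begin{proof}
Let $N$ be generated over $K^s(w)$ by the roots of all the polynomials $f_n(Z,w+c)$, for $n\in\omega$ and $c\in C$. Over $\Kbar(w)$, their splitting fields have the branch sets $B_n-c$, which are pairwise disjoint. So these splitting fields are linearly disjoint, and
$$\Gal(N/K(w))=\Gal(K)\times\prod_{n,c}\Sm.$$
Identify $\Gal(K)$ with $\Gal(K_0)$. Consider the homomorphism $\Gal(K)\to\prod_{n,c}\Sm$ whose $(n,c)$-coordinate is trivial for $n\in\eta$ and is $\rho$ for $n\notin\eta$. Let $F_0\subseteq N$ be the fixed field of its graph.

Then $F_0$ is regular over $K_0$, and $\Gal(N/F_0)\to\Gal(K_0)$ is bijective. So for every admissible $K'\supseteq F_0$, the group $\Gal(K')$ maps onto $\Gal(N/F_0)$. Therefore $f_n(Z,w+c)$ has a root in $K'$ just when $n\in\eta$, which says that $w+C\subseteq P(K')$. It remains to check $(\dagger)$ for
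$$A=\Kbar\cup\bigcup_{c\in C}\overline{\F(w+c)}.$$

Let $F=F_0(\vec u)$ with $\vec u$ finite, and let $x\in F\setminus A$. Put $F^*=\Kbar(w,\vec u,x)$, so that $F\overline{K_0}\subseteq F^*N$. By Lemma \ref{lemma:full}, for almost all $n$ the group of $f_n(Z,x)$ over $F^*$ is $\Sm$. Its group over the Galois extension $F^*N$ is then normal in $\Sm$, and so is transitive or trivial. Thus it suffices to show that $f_n(Z,x)$ splits over $F^*N$ for only finitely many $n$.

If $x$ is transcendental over $K(w)$, this follows from Lemma \ref{lemma:full} with $\Omega=\overline{K(w)}$. Otherwise $x$ lies in the algebraic closure $L$ of $\Kbar(w)$ in $F^*$, which is a function field in one variable over $\Kbar$. Since $F^*$ and $L^s$ are linearly disjoint over $L$, the polynomial $f_n(Z,x)$ splits over $F^*N$ only if it splits over $LN$. Suppose that this happens for infinitely many $n$.

Discard the finitely many $n$ for which $B_n$ meets the branch set of the maximal separable subextension of $L/\Kbar(x)$. For each remaining $n$, choose $\beta\in B_n$ and a place $Q_n$ of $L/\Kbar$ with $x(Q_n)=\beta$. The completion $L_{Q_n}$ is purely inseparable over $\Kbar((x-\beta))$. So the separable polynomial $f_n(Z,x)$ does not split over $L_{Q_n}$, and $LN$ cannot embed into $L_{Q_n}$ over $L$. Hence some $f_l(Z,w+c)$ fails to split over $L_{Q_n}$, which forces $(w+c)(Q_n)\in B_l\subseteq\Fbar$.

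A single $c$ serves for infinitely many $n$, and the values $x(Q_n)\in B_n$ are distinct. So the irreducible plane curve over $\Kbar$ with generic point $(x,w+c)$ has infinitely many points in $\Fbar^2$. It is their Zariski closure, and is therefore defined over $\Fbar$. This puts $x$ in $\overline{\F(w+c)}$, contrary to $x\notin A$.
\end{proof}

The commutator argument in the next proof is borrowed from Haran's diamond theorem \cite{H99}.

\begin{prop}
\label{prop:amalgam}
Let $K_1$ and $K_2$ be admissible fields that are linearly disjoint over a common admissible subfield $K$. Then $K_1K_2$ lies in an admissible field $K_3$ with $P(K_3)=P(K_1)\cup P(K_2)$.
\end{prop}
\begin{proof}
The field $F_0=K_1K_2$ is regular over $K$, and hence over $K_0$. It suffices to check $(\dagger)$ for $A=\overline{K_1}\cup\overline{K_2}$.

Let $F=F_0(\vec u)$ with $\vec u$ finite, and let $x\in F\setminus A$. Choose a transcendence basis $t_i$ of $K_i$ over $K$, for $i=1,2$, and set
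$$E=\Kbar(t_1,t_2,\vec u,x),\qquad E_i=E\,\overline{K_i}.$$
Each $E_i$ is a normal algebraic extension of $E$, and $F\overline{K_0}\subseteq E_1E_2$.

Since $t_2$ is algebraically independent over $\overline{K_1}$, the field $E_1=\overline{K_1}(t_2,\vec u,x)$ is a purely transcendental extension of a finitely generated extension of $\overline{K_1}(x)$. The same holds with the indices exchanged. So by Lemma \ref{lemma:full}, for almost all $n$ the group of $f_n(Z,x)$ is $\Sm$ over both $E_1$ and $E_2$.

Fix such an $n$. The groups $\Aut(E_1E_2/E_1)$ and $\Aut(E_1E_2/E_2)$ are normal subgroups of $\Aut(E_1E_2/E)$ with trivial intersection, so they commute. If $f_n(Z,x)$ split over $E_1E_2$, each of them would induce all of $\Sm$ on its roots, and $\Sm$ would be abelian. So the group of $f_n(Z,x)$ over $E_1E_2$ is nontrivial. It is normal in $\Sm$, because $E_1E_2/E_1$ is normal, and so it is transitive.
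\end{proof}

\subsection{Construction of $\DD$}

The order in which nodes and edges are added must not affect the final field. We arrange this using Fra\"iss\'e sequences in a countable category, as in \cite{K14}, and give the short argument in full.

A \emph{marked field} $\bK=(K,H)$ is an admissible field $K$, together with a placement of a finite multigraph $H$ under which $P(K)$ displays $H$. For example, $\bK_0=(K_0,\emptyset)$ is marked. An \emph{arrow} $(K,H)\to(K',H')$ consists of a $K_0$-embedding $K\to K'$ and an embedding of $H$ into $H'$ as a sub-multigraph, not necessarily induced. We require that each variable of $H$ be sent to the corresponding variable of $H'$, and that the other variables of $H'$ be algebraically independent over the image of $K$. Arrows can be composed, and we have three ways to produce them.
\begin{itemize}
\item Proposition \ref{prop:extend} with $C=\{0\}$ gives an arrow that adds one node, whose variable is $w$.
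\item With $C=\{0,a_v,a_{v'}\}$, it gives an arrow that adds one edge between given distinct nodes $v$ and $v'$.
\item Any two arrows $(K,H)\to(K_i,H_i)$, for $i=1,2$, can be amalgamated. Since $K_1$ and $K_2$ are regular over $K$, we may take them to be linearly disjoint over $K$ and apply Proposition \ref{prop:amalgam}. Let $H_3$ be the disjoint union of $H_1$ and $H_2$ over $H$. The new variables of either side are algebraically independent over the other field. So $(K_3,H_3)$ is marked, and both inclusions are arrows.
\end{itemize}
Starting from $\bK_0$, close off in $\omega$ steps under identities, composition and these three operations. The result is a countable category $\mathbf C$, and from now on all arrows belong to it.

Fix $G\in\Graphs^*$. A \emph{coloring} of a marked field is a map from its nodes to the vertices of $G$ that sends the endpoints of each edge to adjacent vertices. Let $\mathbf C_G$ be the countable category of colored objects of $\mathbf C$ and color-preserving arrows. An amalgam of two such arrows inherits a coloring. Call a chain $\bK_0\to\bK_1\to\cdots$ in $\mathbf C_G$ \emph{generic} if:
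\begin{quote}
$(*)$ for each $i$ and each arrow $f:\bK_i\to\mathbf L$ of $\mathbf C_G$, there are $j>i$ and an arrow $g:\mathbf L\to\bK_j$ of $\mathbf C_G$ such that $g\circ f$ is the arrow $\bK_i\to\bK_j$ of the chain.
\end{quote}

\begin{lemma}
\label{lemma:generic}
Generic chains exist, and the direct limits of any two of them are isomorphic fields. If $M$ is such a limit, then $M$ is admissible and $P(M)$ displays a blow-up of $G$.
\end{lemma}
\begin{proof}
There are countably many pairs $(i,f)$ to consider. We satisfy each at some stage $j\geq i$, by taking $\bK_{j+1}$ to be an amalgam of $f$ with $\bK_i\to\bK_j$.

Let $(\bK'_i)$ be a second generic chain, also starting at $\bK_0$. Given $f:\bK_i\to\bK'_{i'}$, condition $(*)$ for the first chain supplies $g:\bK'_{i'}\to\bK_j$ such that $g\circ f$ is an arrow of that chain. Condition $(*)$ for the second chain then supplies $f':\bK_j\to\bK'_{j'}$ such that $f'\circ g$ is an arrow of the second chain. Starting from the identity of $\bK_0$ and alternating, we obtain mutually inverse maps between the limits.

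The limit $M$ is the union of an elementary chain of admissible fields $K_i$. So it is admissible, and $P(M)=\bigcup_iP(K_i)$ displays the union $H$ of the multigraphs. Apply $(*)$ to the arrows that add a node: every vertex of $G$ is the color of some node of $H$. Apply it to the arrows that add an edge: any two nodes with adjacent colors are joined by infinitely many edges. No other nodes are joined, so $H$ is a blow-up of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}(2)]
Let $\DD(G)$ be the limit of a generic chain in $\mathbf C_G$. An isomorphism $G\to G'$ recolors a generic chain for $G$ into one for $G'$. So $G\cong G'$ implies $\DD(G)\cong\DD(G')$, by Lemma \ref{lemma:generic}. The converse follows from Lemma \ref{lemma:read}. Admissibility of $\DD(G)$ gives the remaining algebraic claims.

Let $S$ code the category $\mathbf C$: presentations of its objects, its arrows and their composition, and a choice of amalgams. From $S$ and $G$ we can list $\mathbf C_G$, build a generic chain as above, and present its direct limit on the domain $\omega$. So $\DD$ is $S$-computable.
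\end{proof}

A PAC field that is not algebraically closed is either imperfect and separably closed, or else not separably closed. Theorem \ref{thm:main} therefore follows.

\section{Consequences}
\label{sec:consequences}

\subsection{Classes of fields}

Pseudofinite fields are PAC \cite{A68}, and so are infinite algebraic extensions of finite fields \cite[\S 11.2]{FJ08}.

\begin{cor}
Every complete theory of pseudofinite fields is Borel complete. So is the theory of every infinite proper subfield of $\overline{\F_p}$.
\qed\end{cor}

A field is \emph{large} if every smooth curve over it with a rational point has infinitely many. Johnson, Tran, Walsberg and Ye \cite{JTWY24} proved that large stable fields are separably closed.

\begin{cor}
A large stable field is either algebraically closed or has a Borel complete theory.
\qed\end{cor}

\subsection{Scott ranks and computable models}

If the Scott ranks of the countable models of a theory are bounded below $\omega_1$, then isomorphism between those models is Borel \cite[\S 7.1]{BK96}. Graph isomorphism is not Borel \cite{FS89}.

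\begin{cor}
A PAC field that is not algebraically closed is elementarily equivalent to countable fields of arbitrarily large countable Scott rank.
\qed\end{cor}

By \cite{FFHKMM12}, for every $\Sigma^1_1$ equivalence relation $\sim$ on $\omega$ there are uniformly computable graphs $G_i$ with $i\sim j\iff G_i\cong G_j$. We apply our reductions to these graphs.

\begin{cor}
For every $\Sigma^1_1$ equivalence relation $\sim$ on $\omega$ and every $p$ and $e\geq1$, there are uniformly computable models $M_i$ of $\SCF_{p,e}$ with $i\sim j\iff M_i\cong M_j$. For each complete theory of PAC fields that are not separably closed, the same holds with uniformly $S$-computable models, for one oracle $S$ depending only on the theory.
\qed\end{cor}

\section{Non-functoriality}
\label{sec:functor}

We lifted isomorphisms of graphs to isomorphisms of fields by making arbitrary choices, in a separable closure or in a back-and-forth argument. As with differentially closed fields in \cite{Mi23}, these choices cannot always be made coherently, and the obstruction is the same.

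\begin{prop}
No faithful functor maps $\Graphs$ to the models of $\SCF_{p,e}$, when the morphisms in both categories are the isomorphisms.
\end{prop}
\begin{proof}
Such a functor would produce a model $K$ with an automorphism of order $2$. Since $\Kbar$ is purely inseparable over $K$, this extends to an automorphism of $\Kbar$ of order $2$. By the Artin--Schreier Theorem, an algebraically closed field of characteristic $p$ has no such automorphism.
\end{proof}

So the weaker notion of reduction is essential to Theorem \ref{thm:precise}(1).

\section{Further questions}
\label{sec:questions}

The main question left open is whether every infinite field that is not algebraically closed has a Borel complete theory. Lemma \ref{lemma:read} and the construction of $\DD$ in Section \ref{sec:PAC} apply to any theory of fields for which the analogues of Propositions \ref{prop:extend} and \ref{prop:amalgam} hold. Our proofs of those propositions depend on the freedom to adjoin a root of $f_n(Z,x)$ without changing the theory. In a real closed field there is no such freedom, since the ordering has already decided whether the root is present. A general proof would have to accommodate both situations.

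We also do not know whether the oracle in Theorem \ref{thm:precise}(2) can be removed when the theory is decidable. Nor do we know whether our reductions are \emph{faithful}, in the sense that the image of each isomorphism-invariant Borel class of graphs has Borel closure under isomorphism.

\end{document}
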